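# The eta function of a first-order boundary problem at the origin: residue, regularity and gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the residue at $s=0$ of the eta function of every self-adjoint well-posed boundary problem for a first-order elliptic differential operator. The residue depends only on the boundary condition: it is $-1/\pi$ times the phase of a residue determinant. It follows that the Atiyah–Patodi–Singer (APS) problem for a geometric Dirac operator has a regular eta function for every metric. In contrast, in every odd dimension $m\ge3$ there is an operator of Dirac type, of product form near the boundary, whose APS eta function has a pole at $0$. We also prove the gluing law for eta invariants in odd dimensions with no product assumption and no correction term.

## 1. Introduction

### Setting

Let $M$ be a compact Riemannian manifold of dimension $m=n+1\ge2$ with boundary $N$. Let $D$ be a formally self-adjoint elliptic differential operator of order one on a Hermitian bundle $E$, with Hermitian principal symbol $\sigma$. Put $J=\sigma(\nu)$, where $\nu$ is the inward unit conormal. Split $E|_N=E^+\oplus E^-$ according to the sign of $J$, and give $E^\pm$ the metric $\langle |J|\cdot,\cdot\rangle$. If $\gamma_\pm v$ are the components of $v|_N$, Green's formula is
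$$(Dv,w)-(v,Dw)=i(\gamma_+v,\gamma_+w)-i(\gamma_-v,\gamma_-w).\tag{1}$$

All pseudodifferential operators (ψdos) below are classical. For a unitary ψdo $U:L^2(E^+)\to L^2(E^-)$ of order zero, let $D_U$ be $D$ on the domain
$$\{v\in H^1:\ \gamma_-v=U\gamma_+v\}.$$
Call $U$ *admissible* if this problem is well posed in Seeley's sense; §2 makes the condition explicit.

Every self-adjoint well-posed problem defined by a pseudodifferential projection has this form. Indeed, by (1) its space of boundary values is the graph of a unitary $U$, and $U/2$ is a matrix entry of the orthogonal projection onto that graph (cf. [KL, §2]).

Summing over nonzero eigenvalues, put
$$\eta(D_U,s)=\sum \operatorname{sign}(\lambda)|\lambda|^{-s},\qquad \zeta(D_U,s)=\sum|\lambda|^{-s}.$$
Let $\bar\eta=\frac12(\eta_0+\dim\ker)$, where $\eta_0$ is the constant Laurent coefficient of $\eta$ at $0$. We write $\operatorname{res}X=(2\pi)^{-n}\int_{S^*N}\operatorname{tr}x_{-n}$ for the Wodzicki residue on $N$. Inverses inside a residue are parametrices.

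The operator $D$ is of *Dirac type* if $\sigma(\xi)^2=|\xi|^2$. In that case an *adapted operator* is a self-adjoint differential operator
$$A=\begin{pmatrix}0&B^*\\ B&0\end{pmatrix}\quad\text{on }E^+\oplus E^-$$
with principal symbol $iJ\sigma(\xi)$. It is *compatible* if it is the Dirac operator of a unitary Clifford connection preserving $E^\pm$.

Let $\Pi$ be the orthogonal projection onto the sum of the positive spectral subspace of $A$ and a Lagrangian subspace of $\ker A$. The APS condition $\Pi(v|_N)=0$ corresponds to a unitary $U_A$, equal to $-B|B|^{-1}$ modulo smoothing operators.

### Previous results

On closed manifolds $\eta$ is regular at $0$, by Atiyah–Patodi–Singer [APS], Gilkey [Gi] and Wodzicki [Wod]. For boundary problems the following was known.

* Grubb–Seeley [GS] and Grubb [G2] proved meromorphic continuation, allowing a double pole at $0$.
* Gilkey–Smith [GSm] proved regularity for a class of local boundary conditions. See also the announcement [GiS].
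* Regularity holds for compatible Dirac operators of product form near $N$, with APS conditions and their smoothing perturbations [DW, Mü, Woj]. See also [BL].
* The strongest general result I know is Grubb's [G3]. Suppose that $J$ is unitary, that the leading tangential part $A$ is self-adjoint and anticommutes with $J$, and that the principal symbols of $A^2$ and the boundary projection commute. Then the pole is at most simple. Its residue is local and is unchanged by perturbations of the projection of order $\le -m$ (see also [Lei]). The residue was not evaluated in general.
* Gilkey–Kirsten–Park [GKP] computed the coefficients $a_j^\eta$ of $t^{(j-m-1)/2}$ in $\operatorname{Tr}De^{-tD^2}$ for spectral conditions, for $j\le3$ and $j<m$. The residue at $0$ is $2a_m^\eta/\sqrt\pi$, which lies outside that range.
* The gluing law for $\bar\eta$ was proved for operators of product form near the cut [Bu, DF, Woj, BL, KL].

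### New results

Suppose first that $N$ is oriented. Consider elliptic ψdos of order zero between vector bundles on $N$. If $n$ is odd, consider only those whose symbol class in $K(T^*N)$ is torsion. We show in §6 that there is a unique real-valued function $\rho$ on these operators with the following properties.

1. $\rho$ is additive under direct sums, vanishes on identity operators, and is unchanged by composition with bundle isomorphisms.
2. Along smooth paths, $\frac d{dt}\rho(C_t)=\operatorname{Im}\operatorname{res}(C_t^{-1}\dot C_t)$.
3. For even $n$, $\rho$ vanishes on the phases of signature operators twisted by unitary connections.

For nonorientable $N$, take half the value on the orientation cover. Thus $\rho$ extends the imaginary part of the residue determinant $\operatorname{res}\log$ (see [Sc]) to operators that need not have a logarithm.

**Theorem 1.** *Let $D$ be any formally self-adjoint first-order elliptic differential operator, and let $U$ be admissible. At $s=0$ the function $\zeta(D_U,s)$ is regular and $\eta(D_U,s)$ has at most a simple pole. The number $\rho(U)$ is defined, and*
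$$\boxed{\ \operatorname{Res}_{s=0}\eta(D_U,s)=-\frac1\pi\,\rho(U).\ }$$

The right side does not involve $D$. In the notation of [GKP], the critical coefficient is $a^\eta_m=-\rho(U)/(2\sqrt\pi)$ in every dimension. For a local boundary condition, $U$ is a bundle map and the residue vanishes.

For operators of Dirac type the formula is explicit.

**Theorem 2.** *Let $D$ be of Dirac type, with arbitrary metric and zeroth-order term. Let $A_0$ be any compatible adapted operator, with block $B_0$. For every admissible $U$,*
$$\operatorname{Res}_{s=0}\eta(D_U,s)=-\frac1\pi\operatorname{Im}\operatorname{res}\log\big(U_{A_0}^{-1}U\big),\tag{2}$$
*with the principal branch of the logarithm. If $A$ is adapted, with block $B=B_0+\psi$, then*
$$\operatorname{Res}_{s=0}\eta(D_{U_A},s)=\frac1\pi\sum_{j=1}^n\frac{(-1)^j}{j}\operatorname{Im}\operatorname{res}\big((B_0^{-1}\psi)^j\big).\tag{3}$$
*The APS eta function is regular at $0$ if $A$ is compatible or $m$ is even. For every odd $m\ge3$ there is an APS problem of Dirac type, of product form near the boundary, whose eta function has a pole at $0$.*

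Regularity in the product case is sometimes stated for all operators of Dirac type, as in [KL, Theorem 3.1] and [Le, Theorem 3.1]. The last assertion shows that these statements need an additional hypothesis, such as compatibility.

**Theorem 3.** *Let $D$ be of Dirac type on a closed odd-dimensional manifold $X=M_1\cup_NM_2$. Let $A$ be any adapted operator for $M_1$. Let $D_{M_1}$ and $D_{M_2}$ have the boundary conditions $\Pi(v|_N)=0$ and $(1-\Pi)(v|_N)=0$. Then $\eta(D_{M_1},s)+\eta(D_{M_2},s)$ is regular at $0$, and*
$$\bar\eta(D)\equiv\bar\eta(D_{M_1})+\bar\eta(D_{M_2})\pmod{\mathbb Z}.$$
*No assumption is made on the metric or on $D$ near $N$.*

The method is to compare $D_U$ with the local, non-self-adjoint problem $\gamma_+v=0$, which is always elliptic (cf. [BLZ]). This yields a variation formula for the residue. As in [APS], K-theory then reduces the computation to signature operators. Here that reduction must be carried out within first-order differential operators, which is done in §7.

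## 2. The resolvent

For $\xi\in T^*N$ and $\mu\ge0$, not both zero, consider
$$(-iJ\partial_x+\sigma(\xi)-i\mu)v=0.$$
This equation has no nonzero bounded solution on $\mathbb R$. A solution decaying on $\mathbb R_+$ satisfies
$$2\mu\|v\|^2=|v_+(0)|^2-|v_-(0)|^2,$$
so it is determined by $v_+(0)$. Likewise, a solution decaying on $\mathbb R_-$ is determined by $v_-(0)$. Counting dimensions, the initial values of the solutions decaying on $\mathbb R_+$ form the graph of a map $\kappa(\xi,\mu):E^+\to E^-$. Moreover,
$$\kappa(\xi,0)\text{ is unitary},\qquad \|\kappa(\xi,\mu)\|<1\ \text{ for }\mu>0,\qquad \kappa(0,\mu)=0.\tag{4}$$
A unitary $U$ with principal symbol $u$ is admissible exactly when $u-\kappa(\cdot,0)$ is invertible on $S^*N$.

We have just shown that the local problem
$$(D-i\mu,\gamma_+):H^1(M)\to L^2(M)\oplus H^{1/2}(N)$$
is elliptic with parameter. Hence it has index zero. By (1) it is injective, and so invertible, for every $\mu>0$. Write its inverse as $(R_+,P)$, and set
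$$T=\gamma_-R_+,\qquad K=\gamma_-P.$$
For fixed $\mu$, $K$ is a ψdo with principal symbol $\kappa(\cdot,0)$. By (1), $\|K\phi\|<\|\phi\|$ for smooth $\phi\neq0$.

Let $U$ be admissible. Then $U-K$ is injective, and it has index zero because $U-rK$ is elliptic for $0\le r\le1$. Put $G=(U-K)^{-1}$. Substitution gives the Krein formula
$$R:=(D_U-i\mu)^{-1}=R_++PGT,\qquad \gamma_+R=GT.\tag{5}$$
The same argument applies to $-D$, so $D_U$ is self-adjoint. Its resolvent maps into $H^1$, so $\sum|\lambda|^{-s}$ converges for $\operatorname{Re}s>m$.

**Lemma 4.** *Every $D$ has an admissible $U$. If $D_t$ is a smooth path and $U_0,U_1$ are admissible for $D_0,D_1$, then $(D_0,U_0)$ and $(D_1,U_1)$ are joined by a piecewise smooth path of admissible pairs. If $D_t$ is constant, only $U$ need vary.*

*Proof.* The problem $(D+i\mu,\gamma_-)$ is invertible, so $(D-i\mu,\gamma_-)$ has index zero. Its composition with $(R_+,P)$ is $\left(\begin{smallmatrix}1&0\\T&K\end{smallmatrix}\right)$, so $K$ has index zero. The unitary part of an invertible smoothing perturbation of $-K$ is admissible.

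For the second claim, identify the Hermitian bundles $E_t^\pm$ with fixed ones. The admissible symbols are $-\kappa_t(\cdot,0)e^{i\theta}$, with $\theta$ Hermitian and $\|\theta\|<\pi$. Interpolating $\theta$ gives a path $u_t$ of admissible symbols. Lift it by solving $\dot U=iUH_t$, where $H_t$ is a self-adjoint ψdo with principal symbol $-iu_t^{-1}\dot u_t$.

The endpoint $U'$ has the same principal symbol as $U_1$. Hence $U_1=U'e^{iH}$ with $H$ self-adjoint of order $-1$, and $U'e^{itH}$ completes the path. ∎

## 3. Parameter-dependent operators

We use the Grubb–Seeley calculus [GS] on the ray $\mu\ge1$. Put $h=1/\mu$. A symbol $z(y,\xi,\mu)$ on $N$ belongs to $S^{r,0}$ if
$$|\partial_h^l\partial_y^\beta\partial_\xi^\alpha z|\le C_{l\alpha\beta}\langle\xi\rangle^{r+l-|\alpha|}.$$
Let $\mathcal W$ be the algebra of families $Z(\mu)$ with symbols $z\sim\sum_{j\ge0}z_j$ in this scale. Here $z_j\in S^{-j,0}$ is homogeneous of degree $-j$ in $(\xi,\mu)$ for $|\xi|\ge1$.

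Setting $h=0$ gives a homomorphism $Z\mapsto Z_\infty$ to ψdos of order zero. The algebra $\mathcal W$ contains the $\mu$-independent ψdos of order zero.

Suppose $Y$ is *classical with parameter* of order $-l\le0$, meaning that $\mu$ enters as an ordinary covariable. Then $\mu^lY\in\mathcal W$ [GS, Theorem 1.16]. Its limit $(\mu^lY)_\infty$ is the bundle map given by the principal symbol of $Y$ at $(\xi,\mu)=(0,1)$.

**Lemma 5.** *Let $Z\in\mathcal W$. Suppose that $z_0^{-1}$ is uniformly bounded for $|\xi|\ge1$, and that $Z(\mu)$ is invertible for $1\le\mu\le\infty$. Then $Z^{-1}\in\mathcal W$.*

*Proof.* The symbolic construction gives $Q\in\mathcal W$ with $QZ=1-S$ and $ZQ=1-S'$. Here $S,S'$ are smoothing and smooth in $h\in[0,1]$.

The inverses are uniformly bounded on $L^2$. Otherwise there would be unit vectors $\phi_j$ and $h_j\to h$ with $Z(1/h_j)\phi_j\to0$. Since $\phi_j=QZ\phi_j+S\phi_j$, a subsequence converges. By strong continuity, its limit is a null vector of $Z(1/h)$, a contradiction.

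Now $Z^{-1}=Q+SQ+SZ^{-1}S'$ is uniformly bounded on every Sobolev space. Repeated use of $\partial_hZ^{-1}=-Z^{-1}(\partial_hZ)Z^{-1}$ shows that the last term is smoothing and smooth in $h\in[0,1]$. ∎

A quantity is called *local* if it is an integral of expressions determined, in charts, by finitely many homogeneous symbol terms and their derivatives. Let $\overline{\operatorname{Tr}}$ be the extension of the trace given by the Hadamard finite part of the symbol integral, in a fixed atlas. The next lemma is a form of [GS, Theorem 2.1].

**Lemma 6.** *Let $Z\in\mathcal W$, and suppose that $Z$ and its terms $z_j$ have order $<-n$ for each fixed $\mu$. Then*
$$\operatorname{Tr}Z(\mu)\sim\sum_{j=1}^nc_j\mu^j+\sum_{j\ge0}(\alpha_j\log\mu+\beta_j)\mu^{-j}.$$
*Here $\alpha_0=\operatorname{res}Z_\infty$, and $\beta_0-\overline{\operatorname{Tr}}Z_\infty$ is a local linear functional of $z_n$. If $Z_\infty=0$, then, summing over charts and extending $z_n$ homogeneously to $\xi\ne0$,*
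$$\beta_0=(2\pi)^{-n}\iint\operatorname{tr}z_n(y,\xi,1)\,d\xi\,dy.\tag{6}$$

*Proof.* In the symbol integral, the region $|\xi|\le1$ contributes a smooth function of $h$. A remainder in $S^{-L,0}$ contributes a function of class $C^{L-n-1}$. Put
$$g_j(r)=(2\pi)^{-n}\iint_{|\omega|=1}\operatorname{tr}z_j(y,\omega,1/r)\,d\omega\,dy,$$
using the homogeneous extension of $z_j$. This function is smooth on $[0,\infty)$. The contribution of $z_j$ from $|\xi|\ge1$ is
$$h^{j-n}\int_h^\infty r^{n-1-j}g_j(r)\,dr.$$

Taylor expansion of $g_j$ at $0$ gives the asserted expansion. The coefficient of $\log\mu$ is $g_n(0)=\operatorname{res}Z_\infty$. The constant term is $g_j(0)/(j-n)$ for $j\ne n$, and is the finite part of $\int_0^\infty g_n(r)\,dr/r$ for $j=n$. All the constant terms except this last one add up to $\overline{\operatorname{Tr}}Z_\infty$. If $Z_\infty=0$, the last one equals (6). ∎

We also use the standard calculus of parameter-elliptic differential boundary problems [Se; G1, Chapters 2–3], in the following form. Assign order $-1$ to $R_+$ and $R_+^*$. Assign order $-\frac12$ to $P,T,P^*,T^*$, and order $1$ to a first-order differential operator $V$.

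* A product of factors $R_+,R_+^*$ and at most one $V$, of total order $<-m$, has a trace expansion in integer powers of $\mu$ with local coefficients.
* Take such a product of any order. Compose it with $T$ or $P^*$ on the left and with $P$ or $T^*$ on the right. The result is a ψdo on $N$, classical with parameter, of the total order. Its principal symbol is the same composition for the model problem on the half-line.
* $K$ is classical with parameter, of order $0$, with principal symbol $\kappa$.

By (4) and Lemma 5,
$$G\in\mathcal W,\qquad G_\infty=U^{-1}.$$

At $(\xi,\mu)=(0,1)$ the model operator is $-iJ\partial_x-i$, which preserves $E^\pm$. This gives the following fact.

**(M)** *In the model at $\xi=0$, the operators $R_+$ and $R_+^*$ preserve $E^\pm$. The operator $P$ takes values in $E^+$-valued functions, and $T^*$ in $E^-$-valued functions. In particular, the model of $TR_+^jP$ is zero.*

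## 4. The pole and its variation

Fix an integer $k>m+1$. Write $\mathcal R(D,U)=\operatorname{Res}_{s=0}\eta(D_U,s)$.

**Proposition 7.** *The functions $\zeta$ and $\eta$ continue meromorphically. At $0$, $\zeta$ is regular and $\eta$ has at most a simple pole. The residue $\mathcal R(D,U)$ is local.*

*Proof.* Expand $R^k$ by (5) and permute cyclically. Then $\operatorname{Tr}(R^k-R_+^k)$ is a sum of traces on $N$ of products of factors $G\,TR_+^jP$, of total order $-k$. By (M), it equals $\mu^{-k}\operatorname{Tr}Z$ with $Z\in\mathcal W$ and $Z_\infty=0$.

By Lemma 6, the expansion of $\mu^k\operatorname{Tr}R^k$ therefore has no term $\mu^0\log\mu$, and its constant term $c$ is local. For $m<\operatorname{Re}s<k$,
$$\int_0^\infty\mu^{k-1-s}\sum_{\lambda\ne0}(\lambda-i\mu)^{-k}d\mu=i^k\frac{\Gamma(s)\Gamma(k-s)}{\Gamma(k)}\Big(\cos\tfrac{\pi s}2\,\zeta(s)-i\sin\tfrac{\pi s}2\,\eta(s)\Big).\tag{7}$$
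The left side continues meromorphically. It has at most a simple pole at $0$, with residue $c-i^k\dim\ker D_U$.

Both $\zeta$ and $\eta$ are real for real $s$, so (7) and its conjugate determine them separately. The claims follow, with $\mathcal R=-\frac2\pi\operatorname{Im}(i^{-k}c)$. ∎

**Proposition 8.** *Let $(D_t,U_t)$ be a smooth path of admissible pairs for which the splitting $E^+\oplus E^-$ is constant. Then*
$$\frac d{dt}\mathcal R=-\frac1\pi\operatorname{Im}\operatorname{res}(U^{-1}\dot U),\tag{8}$$
$$\frac d{dt}(\bar\eta\bmod\mathbb Z)=\frac i{2\pi}\overline{\operatorname{Tr}}(U^{-1}\dot U)+\text{a local term}.\tag{9}$$
*If $\dot D=0$, the right side of (9) depends only on $U$, $\dot U$ and the germ of $D$ along $N$.*

*Proof.* **Step 1: the derivative of $\eta$.** Put $H=-iU^{-1}\dot U$. At a given $t$, choose an orthonormal eigenbasis $v_j$, with eigenvalues $\lambda_j$, and set
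$$w_j=(\dot Dv_j,v_j)+(H\gamma_+v_j,\gamma_+v_j)=O(1+|\lambda_j|).$$
The resolvent is smooth in $t$ as a map $L^2\to H^1$. For $v=Rf$ with $f$ fixed,
$$(D-i\mu)\dot v=-\dot Dv,\qquad \gamma_-\dot v-U\gamma_+\dot v=\dot U\gamma_+v.$$
Take $f=v_j$ and apply (1) to the pair $\dot v,v_j$. This gives $(\dot Rv_j,v_j)=-w_j(\lambda_j-i\mu)^{-2}$, and hence
$$\partial_t\operatorname{Tr}R^k=-k\sum_j w_j(\lambda_j-i\mu)^{-k-1}.$$

Locally in $t$, choose $\varepsilon>0$ with $\pm\varepsilon$ outside the spectrum. The last identity also holds for the finite-dimensional part of the spectrum in $(-\varepsilon,\varepsilon)$. Subtract that part and use (7). For the eta function $\eta_\varepsilon$ of the remaining eigenvalues we obtain
$$\partial_t\eta_\varepsilon(s)=-s\sum_{|\lambda_j|>\varepsilon}w_j|\lambda_j|^{-s-1}.$$
Note that $\bar\eta$ differs modulo $\mathbb Z$ from half the constant term of $\eta_\varepsilon$ by a locally constant amount.

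Define
$$\theta(\mu)=\mu^{2k-1}\sum_j\frac{w_j}{(\lambda_j^2+\mu^2)^k},\qquad b(s)=\int_0^\infty\frac{\tau^s\,d\tau}{(1+\tau^2)^k}.$$
For $\lambda\neq0$ we have
$$\int_0^\infty\mu^{-s-1}\frac{\mu^{2k-1}}{(\lambda^2+\mu^2)^{k}}\,d\mu=b(s)|\lambda|^{-s-1}.$$
We show below that $\theta$ has an expansion in integer powers of $\mu$ and terms $\mu^{-j}\log\mu$, $j\geq0$. Let $\alpha\log\mu+\beta$ be its part of degree zero. The small eigenvalues contribute only $O(\mu^{-1})$ to $\theta$. Therefore
$$\partial_t\eta_\varepsilon(s)=-\frac1{b(s)}\Big(\frac\alpha s+\beta\Big)+O(s).\tag{10}$$
All expansions are locally uniform in $t$, which justifies continuing the differentiated identity to $s=0$.

It remains to analyse the two terms of
$$\theta=\mu^{2k-1}\operatorname{Tr}(\dot DR^kR^{*k})+\mu^{2k-1}\operatorname{Tr}\big(H\,\gamma_+R^k(\gamma_+R^k)^*\big).$$

**Step 2: the first term.** The endomorphism $\dot J$ preserves $E^\pm$. So we can write $\dot D=V_-+V_+$, where the conormal symbol of $V_\pm$ on $N$ preserves $E^\pm$ and vanishes on $E^\mp$.

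Expand $\operatorname{Tr}(V_-R^kR^{*k})$ by (5). The term with no $G$ or $G^*$ has a pure power expansion with local coefficients. Every other term is the trace on $N$ of a product of factors $G$, $G^*$ and operators classical with parameter.

If $G$ occurs, the classical factor containing $V_-$ ends in $V_-R_+^jP$. If $G^*$ occurs, that factor begins with $P^*R_+^{*j}V_-$. In either case its model at $\xi=0$ vanishes, by (M). Thus Lemma 6 applies with $Z_\infty=0$.

For $V_+$, first use $R^kR^{*k}=R^{*k}R^k$. The factor containing $V_+$ then begins with $TR_+^jV_+$ or ends in $V_+R_+^{*j}T^*$, and again its model vanishes.

So the first term contributes nothing to $\alpha$, and contributes a local quantity to $\beta$.

**Step 3: the second term.** By (5), this term is $\operatorname{Tr}(HZ)$, where
$$Z=\mu^{2k-1}\,GTR^{k-1}(R^*)^{k-1}T^*G^*\in\mathcal W.$$
Expand the inner resolvents. A term with an additional $G$ or $G^*$ contains $TR_+^jP$ or its adjoint, so its limit is zero. Hence $Z_\infty=U^{-1}YU$, where $Y$ is the model at $(0,1)$ of $\gamma_-R_+^k(\gamma_-R_+^k)^*$.

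On an eigenspace $J=-a<0$, the model of $\gamma_-R_+^k$ is, up to a constant of modulus one,
$$f\mapsto a^{-1}\int_0^\infty e_k(x/a)f(x)\,dx,\qquad e_k(x)=\frac{x^{k-1}e^{-x}}{(k-1)!}.$$
The boundary metric on this eigenspace is $a|\cdot|^2$. By Plancherel's theorem,
$$Y=\|e_k\|^2=\frac1{2\pi}\int_{\mathbb R}(1+\tau^2)^{-k}d\tau=\frac{b(0)}\pi.$$
Thus $Z_\infty$ is the scalar $b(0)/\pi$. Lemma 6 and Step 2 now give
$$\alpha=\frac{b(0)}\pi\operatorname{res}H,\qquad\beta=\frac{b(0)}\pi\overline{\operatorname{Tr}}H+\text{a local term}.$$
Substituting in (10) proves (9). It also gives $\dot{\mathcal R}=-\pi^{-1}\operatorname{res}H$, which is (8) because $\mathcal R$ is real. If $\dot D=0$, only Step 3 contributes, which proves the last assertion. ∎

Formula (8) extends in two ways.

* A varying splitting can be made constant by unitary automorphisms of $E$. Varying fibre metrics and densities are handled in the same way. Composing $U_t$ with paths of bundle isomorphisms does not change $\operatorname{res}(U^{-1}\dot U)$.
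* The residue $\mathcal R$ depends only on the complete symbol of $U$. So (8) may be integrated along a smooth path of admissible complete symbols that are unitary modulo smoothing operators, starting from an admissible $U_0$. Solving $\dot U=iUH$ realizes such a path by unitaries.

## 5. Operators of Dirac type: proof of Theorem 2

We use the known product case [DW, Mü].

**(P)** *For the Dirac operator of a unitary Clifford connection, with all data of product form near $N$, the APS eta function is regular at $0$.*

The reason is that the half-cylinder contributes nothing to $\operatorname{Tr}De^{-tD^2}$, while the interior residue density vanishes pointwise [BF, BG].

In a geodesic collar, trivialize $E$ unitarily in the normal direction $x$. Deform the coefficients of $\sigma$ by replacing $x$ with $\varphi_t(x)$. Here $\varphi_0(x)=x$, $\varphi_t(0)=0$, $\varphi_1=0$ near $0$, and $\varphi_t(x)=x$ away from the boundary. The symbol along $N$ is unchanged.

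The connection defining $A_0$ extends to a unitary Clifford connection for the resulting product structure. Thus $D$ is joined to an operator as in (P), with tangential part $A_0$, while $U_{A_0}$ stays fixed and admissible. By (8),
$$\mathcal R(D,U_{A_0})=0.\tag{11}$$

The principal symbol of $U_{A_0}$ is $-\kappa(\cdot,0)$. So $U$ is admissible exactly when the principal symbol of $U_{A_0}^{-1}U$ has no eigenvalue $-1$. Consequently $L=\log(U_{A_0}^{-1}U)$ is a ψdo, where we put $\log(-1)=i\pi$ on a possible finite-dimensional eigenspace. The path $U_{A_0}e^{tL}$ is admissible, and (8) and (11) give (2).

For (3), use the path $-B_t|B_t|^{-1}$ with $B_t=B_0+t\psi$. The residue of a product of two self-adjoint operators is real, so the factor $|B_t|^{-1}$ contributes nothing to (8). Hence
$$\mathcal R(D,U_A)=-\frac1\pi\operatorname{Im}\int_0^1\operatorname{res}(B_t^{-1}\psi)\,dt.$$
Expanding $B_t^{-1}$ in powers of $B_0^{-1}\psi$, which has order $-1$, gives (3).

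If $m$ is even, then $n$ is odd. Since $B_t$ is differential, the symbol term of degree $-n$ of $B_t^{-1}\psi$ is odd in $\xi$, and the residue vanishes.

**An example with a pole.** Let $n\ge2$ be even. Let $Q$ be the Dirac operator on a flat torus $\mathbb T^n$ with a nontrivial spin structure. On two copies of its spinor bundle over $[0,1]\times\mathbb T^n$, put
$$D=-i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\left(\partial_x+\begin{pmatrix}0&Q+\overline{z(x)}\\Q+z(x)&0\end{pmatrix}\right),$$
where $z=0$ near $x=0$ and $z=z_1\in\mathbb C$ near $x=1$. This operator is formally self-adjoint, of Dirac type, and of product form near both ends. Impose the APS conditions.

At $x=0$ the tangential operator is compatible. At $x=1$ the inward normal is reversed, so $B_0=-Q$ and $\psi=-\bar z_1$. Only $j=n$ contributes to (3), and
$$\operatorname{Res}_{s=0}\eta=-\frac{2^{n/2}\operatorname{vol}(S^{n-1})\operatorname{vol}(\mathbb T^n)}{\pi n(2\pi)^n}\operatorname{Im}(z_1^n).\tag{12}$$
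This is nonzero for $z_1=e^{i\pi/2n}$. Theorem 2 is proved. ∎

**Two independent checks.**

* For $m=3$, the example can be computed from the interior density of Branson and Gilkey, quoted in [GKP, Theorem 1.2(4)]. With $z=p+iq$, that density is $-\frac1{12}(4\pi)^{-3/2}\partial_x(48pq)$. Integrating and multiplying by $2/\sqrt\pi$ gives $-\operatorname{Im}(z_1^2)\operatorname{vol}(\mathbb T^2)/(2\pi^2)$, which is (12).
* On the unit disc, the boundary condition of [GKP, §5] has $U_{A_0}^{-1}U=\exp(-i\arcsin(\epsilon|B_0|^{-1}))$. Formula (2) gives the residue $2\epsilon/\pi$. This agrees with their Bessel function calculation, to first order in $\epsilon$, at $m=2$.

## 6. Construction of ρ

Let $N$ be oriented. We work with elliptic ψdos of order zero modulo smoothing operators. For a path $C_t$, put
$$I=\operatorname{Im}\int\operatorname{res}(C_t^{-1}\dot C_t)\,dt.$$
Since $\operatorname{res}$ is a trace, the integrand is a closed one-form, and $I$ is additive under direct sums and pointwise products. It vanishes on paths of bundle isomorphisms and on conjugation paths $X_tCX_t^{-1}$.

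Two operators $C,C'$ have the same class in $K(T^*N)$ exactly when there is a path from $C\oplus1$ to $g(C'\oplus1)g'$, with $g,g'$ bundle isomorphisms.

**Lemma 9.** *The integral $I$ along such a path depends only on $C$ and $C'$.*

We denote it by $I(C,C')$.

*Proof.* *Loops.* The operators with a given principal symbol form an affine space. So $I$ depends only on the stable homotopy class of the loop of principal symbols, and we may assume that the loop is based at $1$. By Bott periodicity on $S^*N$, it is stably homotopic to $e^{2\pi itp}e^{-2\pi itp'}$ for idempotent symbols $p,p'$. Lift these to pseudodifferential projections. Then $I$ is $2\pi$ times the real part of the difference of their residues. The residue of every pseudodifferential projection vanishes [Wod], so $I=0$.

*Paths from $1$ to a bundle automorphism $g$.* The class $[g]\in K^1(N)$ pulls back to zero on $S^*N$. By the Gysin sequence, pullback is injective on $H^{\rm odd}(N;\mathbb Q)$, because the Euler class is rationally zero when $n$ is odd. So $[g]$ is torsion, and some $g^{\oplus l}\oplus1$ is joined to $1$ through bundle automorphisms. This closes $l$ copies of the path to a loop. Hence $I=0$.

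*The general case.* After stabilization, two paths as in the statement combine to a path from some $C$ to $gCg'$, with $g,g'$ automorphisms. Multiplying by $C^{-1}$ gives a path from $1$ to $C^{-1}gCg'$. Conjugation by
$$\begin{pmatrix}\cos\vartheta&-C^{-1}\sin\vartheta\\C\sin\vartheta&\cos\vartheta\end{pmatrix},\qquad0\le\vartheta\le\pi/2,\tag{13}$$
joins $C^{-1}gC\oplus1$ to $1\oplus g$ with $I=0$. We obtain a path from $1$ to $g'\oplus g$ with the same integral, and the previous case applies. ∎

For even $n$, let $\mathcal S_W$ be the phase of the signature operator twisted by a bundle $W$ with unitary connection. The map $W\mapsto[\mathcal S_W]$ induces an isomorphism $K(N)\otimes\mathbb Q\to K(T^*N)\otimes\mathbb Q$ [ABP].

Recall also that the tangential part of the twisted odd signature operator, for product data, is the twisted signature operator of the boundary. Its APS unitary is therefore $\mathcal S_W$, up to bundle isomorphisms and the choice of orientation.

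**Lemma 10.** *If $[\mathcal S_W]=[\mathcal S_{W'}]$, then $I(\mathcal S_W,\mathcal S_{W'})=0$, for any metrics and unitary connections.*

*Proof.* The bundles $W$ and $W'$ have the same Chern character, so suitable equal multiples of them are isomorphic. It therefore suffices to show that $I=0$ along a path $\mathcal S_t$ obtained by varying the metric and the connection.

On $[0,1]\times N$, choose data that interpolate between those at times $0$ and $t$, are of product form near the ends, and depend smoothly on $t$. The APS unitary of the twisted odd signature operator is $\mathcal S_0\oplus\mathcal S_t^{-1}$, up to bundle isomorphisms. By (P), the eta residue vanishes for all $t$. Now apply (8). ∎

Given $C$, choose $l\ge1$ and $W_0,W_1$ with $l[C]+[\mathcal S_{W_1}]=[\mathcal S_{W_0}]$. For odd $n$ the signature terms are omitted, and $[C]$ is assumed to be torsion. Define
$$\rho(C)=\frac1l\,I\big(\mathcal S_{W_0},\ C^{\oplus l}\oplus\mathcal S_{W_1}\big).$$
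By additivity and Lemmas 9 and 10, this is independent of the choices. It has properties 1–3 of §1, and those properties force the formula.

The path (13) has $I=0$, since its logarithmic derivative is off-diagonal. Hence
$$\rho(C^{-1})=-\rho(C).\tag{14}$$
Reversing the orientation of a component of $N$ replaces $\mathcal S_W$ there by its inverse. So $\rho$ does not depend on the orientation.

## 7. Linear symbols and the proof of Theorem 1

By a *linear symbol* we mean a Hermitian elliptic symbol on $M$ that is linear in $\xi$. Proposition 8 permits only homotopies through linear symbols. The next result shows that these suffice.

**Proposition 11.** *Let $M$ be oriented. Let $\Phi$ assign to each linear symbol an element of a rational vector space. Suppose that $\Phi$ is additive, is invariant under unitary isomorphisms and under homotopies of linear symbols, and satisfies $\Phi(-\sigma)=-\Phi(\sigma)$. If $m$ is odd, suppose also that $\Phi$ vanishes on twisted odd signature symbols. Then $\Phi=0$.*

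*Proof.* We may assume that $M$ is connected. The class of $\Lambda^*T^*M\otimes\mathbb C$ is invertible in $K(M)\otimes\mathbb Q$, so its tensor product with a suitable nonzero bundle is trivial. Hence there is a linear symbol $c$ on a trivial bundle $\mathbb C^r$ with $c(\xi)^2=|\xi|^2$.

**Step 1.** *If linear symbols $a_0,a_1$ on $E$ are homotopic through invertible Hermitian symbols on $S^*M$ that are odd in $\xi$, then $\Phi(a_0)=\Phi(a_1)$.*

The construction is a self-adjoint, homogeneous version of the linearization in [AB]. By polynomial approximation, we may take the homotopy on $|\xi|=1$ to be $a_t+q_t$. Here $a_t=(1-t)a_0+ta_1$, and $q_t$ is a Hermitian homogeneous polynomial of degree $2l+1\geq3$, with $q_0=q_1=0$. By polarization, write
$$q_t(\xi)v=\beta_t(\xi)(\xi^{\otimes2l}\otimes v),$$
where $\beta_t(\xi)$ is linear in $\xi$ and $\beta_0=\beta_1=0$.

Set
$$\mathcal E=\bigoplus_{j=1}^{2l}(T^*M)^{\otimes j}\otimes E\otimes\mathbb C^r.$$
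Define maps $e(\xi):\mathcal E\to\mathcal E$ and $\iota(\xi):E\otimes\mathbb C^r\to\mathcal E$, both linear in $\xi$, by
$$(e(\xi)v)_j=c(\xi)v_j-\xi\otimes v_{j-1}\quad(v_0=0),\qquad\iota(\xi)w=(\xi\otimes w,0,\dots,0).$$
The map $e$ is triangular and invertible for $\xi\ne0$, and $(e^{-1}\iota w)_j=\xi^{\otimes j}\otimes c^{-j}w$. Let $\beta_t$ act on the last summand of $\mathcal E$. Then $\beta_te^{-1}\iota=q_t\otimes1$ on $|\xi|=1$.

Consider the Hermitian symbol
$$L_t=\begin{pmatrix}a_t\otimes1&-\beta_t/2&\iota^*\\-\beta_t^*/2&0&e^*\\\iota&e&0\end{pmatrix},$$
which is linear in $\xi$. Its lower right block $d=\left(\begin{smallmatrix}0&e^*\\e&0\end{smallmatrix}\right)$ is elliptic. On $|\xi|=1$, the Schur complement of $d$ is
$$a_t\otimes1+\tfrac12\beta_te^{-1}\iota+\tfrac12(\beta_te^{-1}\iota)^*=(a_t+q_t)\otimes1.$$
So $L_t$ is elliptic.

At $t=0,1$ we have $\beta_t=0$, and scaling $\iota$ to zero leaves the Schur complement unchanged. Thus $a_0^{\oplus r}\oplus d$ and $a_1^{\oplus r}\oplus d$ are homotopic through linear symbols. Additivity proves Step 1.

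**Step 2.** *If linear symbols $\sigma_0,\sigma_1$ on the same bundle have isomorphic positive spectral bundles $F_0,F_1$ over $S^*M$, then $\Phi(\sigma_0)=\Phi(\sigma_1)$.*

Choose a unitary isomorphism $\phi:F_0\to F_1$. Since $E=F_j(\xi)\oplus F_j(-\xi)$, the map $g(\xi)=\phi(\xi)\oplus\phi(-\xi)$ is a unitary automorphism of $E$, even in $\xi$. It conjugates $\operatorname{sign}\sigma_0$ to $\operatorname{sign}\sigma_1$.

Because $g\otimes1$ commutes with $1\otimes c$, the map $(g\otimes1)\oplus(g^{-1}\otimes1)$ conjugates
$$(\operatorname{sign}\sigma_0\otimes1)\oplus(1\otimes c)\quad\text{to}\quad(\operatorname{sign}\sigma_1\otimes1)\oplus(1\otimes c).$$
The usual rotation joins this map to the identity through even unitaries. Also, $\sigma_j$ is homotopic to $\operatorname{sign}\sigma_j$ through odd invertible Hermitian symbols. Step 1, applied to $a_j=(\sigma_j\otimes1)\oplus(1\otimes c)$, proves Step 2.

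**Step 3.** Let $\alpha$ be the antipodal map of $S^*M$. If $F$ is the positive bundle of $\sigma$, then $\alpha^*F$ is that of $-\sigma$. Put
$$\delta(\sigma)=\operatorname{ch}F-\alpha^*\operatorname{ch}F.$$
If $\delta(\sigma)=0$, then equal multiples of $F$ and $\alpha^*F$ are isomorphic. Step 2 gives $\Phi(\sigma)=\Phi(-\sigma)$, and so $\Phi(\sigma)=0$.

Suppose $m$ is even. Then $\alpha$ preserves the orientation of the fibres. By the Gysin sequence, the involution $\alpha^*$ is unipotent on $H^*(S^*M;\mathbb Q)$, hence trivial. So $\delta(\sigma)=0$ for every $\sigma$.

Suppose $m$ is odd. The anti-invariant part of $H^*(S^*M;\mathbb Q)$ is free of rank one over $H^*(M;\mathbb Q)$, generated by the vertical Euler class. The positive bundle of the odd signature symbol $\sigma_{\rm sig}$ restricts on each fibre to a nonzero multiple of the Bott class. So $\delta(\sigma_{\rm sig})$ is also a generator. Hence there are $l\ge1$ and bundles $W_0,W_1$ such that $\delta$ vanishes on
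$$\sigma^{\oplus l}\oplus(\sigma_{\rm sig}\otimes1_{W_1})\oplus(-\sigma_{\rm sig}\otimes1_{W_0}).$$
It follows that $l\Phi(\sigma)=0$. ∎

**Proof of Theorem 1.** Proposition 7 gives the assertions on the orders of the poles. Assume first that $M$ is oriented. Replacing $D$ by $-D$ interchanges $E^\pm$, and $(-D)_{U^{-1}}=-D_U$.

Suppose $n$ is odd. By Lemma 4, the class $[U]\in K(T^*N)\otimes\mathbb Q$ depends only on the homotopy class of $\sigma$. As a function of $\sigma$ it satisfies the hypotheses of Proposition 11, so it vanishes. Thus $\rho(U)$ is defined in every dimension.

Now set
$$\Phi(\sigma)=\mathcal R(D,U)+\rho(U)/\pi.$$
By Lemma 4, formula (8) and property 2 of $\rho$, this is independent of $U$ and of the zeroth-order part of $D$, and it is homotopy invariant. It is additive, and it is odd by (14). It vanishes on twisted odd signature symbols, by (P) and property 3. Proposition 11 gives $\Phi=0$.

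If $M$ is not orientable, lift $D$ and the complete symbol of $U$ to the orientation cover. The lifted symbol is admissible, so it has index zero by the proof of Lemma 4. It is therefore realized by a unitary. Both $\mathcal R$, which is local, and $\rho$ are doubled, so the oriented case applies. ∎

## 8. Gluing: proof of Theorem 3

The boundary unitaries on the two sides are $U_A$ and $-U_A^{-1}$. By Theorem 1 and (14), their residues cancel. Put
$$D^c=D_{M_1}\oplus D_{M_2},\qquad \Delta=\bar\eta(D^c)-\bar\eta(D)\in\mathbb R/\mathbb Z.$$
Deform $D$ as in §5, keeping its principal symbol along $N$ and the projection $\Pi$ fixed, until it equals $-iJ(\partial_x+A)$ near $N$. We show that $\Delta$ is constant during the deformation, and that it vanishes at the end.

**Step 1: the resolvent of $D^c$.** Let $\lambda=\pm i\mu$, and let $R(\lambda)$ now denote the resolvent on the closed manifold $X$. Let $\gamma$ be restriction to $N$.

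Suppose $Q$ is a product of resolvents $R(\pm\lambda)$ and differential operators, of total order $\le-1$. Its homogeneous symbol terms $q_d(y,x,\xi,\tau,\lambda)$ are rational in $(\xi,\tau,\lambda)$, where $\tau$ is dual to $x$. For smooth $\phi$, the layer potential $Q\gamma^*\phi$ has boundary values from both sides. Their average defines an operator $\langle Q\rangle$ on $N$. By the standard layer potential calculus, it is classical with parameter, of order one higher, and its symbol terms are
$$\frac1{2\pi}\,\mathrm{p.v.}\!\int q_d(y,0,\xi,\tau,\lambda)\,d\tau.\tag{15}$$

Put $\Sigma=2\Pi-1$. This involution anticommutes with $J$. The boundary values $v_1,v_2$ of $v=Rf+R\gamma^*\phi$ satisfy $v_1-v_2=iJ\phi$. The two boundary conditions together say $\Pi v_1+(1-\Pi)v_2=0$, that is,
$$\gamma Rf+\Lambda\phi=0,\qquad\Lambda(\lambda)=\langle R(\lambda)\rangle+\tfrac i2\Sigma J.$$

We check the hypotheses of Lemma 5 for $\Lambda(\pm i\mu)$.

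* The leading symbol is
$$\frac{\sigma(\xi)+\lambda}{2\sqrt{|\xi|^2+\mu^2}}+\frac{\sigma(\xi)}{2|\xi|},$$
which has a uniformly bounded inverse.
* The limit is $\frac12(\pm i+i\Sigma J)$. It is invertible because $i\Sigma J$ is self-adjoint.
* For finite $\mu$, the ordinary principal symbol is Hermitian and invertible, so the index is zero. A nonzero null vector $\phi$ would give an eigenfunction $R\gamma^*\phi$ of $D^c$ with nonreal eigenvalue, which is impossible.

Thus $\Lambda^{-1}\in\mathcal W$, and
$$(D^c-\lambda)^{-1}=R-R\gamma^*\Lambda^{-1}\gamma R.\tag{16}$$

**Step 2: parity.** Formula (10) applies to $D^c$ with $H=0$, and to $D$ on the closed manifold. In both cases the logarithmic coefficient vanishes. So $\dot\Delta=-\beta/(2b(0))$, where $\beta$ is the constant term of
$$\mu^{2k-1}\operatorname{Tr}\dot D\Big[(D^c-\lambda)^{-k}(D^c+\lambda)^{-k}-R(\lambda)^kR(-\lambda)^k\Big].\tag{17}$$
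The principal symbol of $\dot D$ vanishes along $N$. So applying $\dot D$ separately on the two sides agrees with applying it in the sense of distributions.

Insert (16) and permute cyclically. The trace in (17) becomes $\operatorname{Tr}Z(\lambda)$, where $Z$ has total order $1-2k$. It is a sum of products with equally many factors $\Lambda(\pm\lambda)^{-1}$ and factors $\langle Q\rangle$. The factor containing $\dot D$ has zero principal symbol, so $(\mu^{2k-1}Z)_\infty=0$. By (6),
$$\beta=(2\pi)^{-n}\iint\operatorname{tr}z_{[d]}(y,\xi,\pm i)\,d\xi\,dy,\qquad d=1-2k-n,\tag{18}$$
where $z_{[d]}$ is the symbol term of $Z$ of degree $d$. Both signs give the same number, because (17) is even in $\lambda$.

Following the idea of parity classes in [KV], call a family *even* if all its terms satisfy
$$z_{[d]}(y,-\xi,-\lambda)=(-1)^dz_{[d]}(y,\xi,\lambda),$$
and *odd* if they satisfy this with the opposite sign. Parities multiply under composition and are preserved under inversion.

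The operators $\dot D$ and $R(\pm\lambda)$ are even. By (15), every factor $\langle Q\rangle$ is therefore odd. Modulo smoothing operators, $\Sigma$ is the sign of a first-order differential operator, so it is odd. Hence $\Lambda^{-1}$ is odd, and $Z$ is even.

Since $\dim X$ is odd, $n$ is even and the degree $d$ in (18) is odd. The substitution $\xi\mapsto-\xi$ in (18) gives $\beta=-\beta$. So $\Delta$ is constant.

**Step 3: the product case.** As in [BL], regard $D$ as the realization on $M_1\sqcup M_2$ with the transmission condition, which is admissible. Join this condition to that of $D^c$ by Lemma 4. By Proposition 8, $\Delta$ depends only on $\Pi$ and the germ of $D$ along $N$.

We may therefore compute $\Delta$ for the operator $-iJ(\partial_x+A)$ on $S^1\times N$, cut along one copy of $N$. There $\Sigma$ anticommutes with the operator and preserves both domains, so both eta functions vanish identically. The cut problem has no kernel. The closed problem has kernel $\ker A$, which has even dimension. Hence $\Delta=0$. ∎

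**Remark.** The restriction on the dimension cannot simply be dropped. Let $m=2$ and replace $D$ by $D+\epsilon$. By (10), $d\Delta/d\epsilon$ is a nonzero multiple of the sum of the heat coefficients $a_1^\zeta$ of the two pieces. This sum is nonzero by [GKP, Theorem 1.1(2)].
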